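\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\og}{og}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\del}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\claim}[2]{\par\medskip\noindent
{\bf Claim #1:}{\em\quad #2}\par\medskip}

\begin{document}

\sloppy

\title[A second threshold for large odd girth]
{A second threshold in the geometric Andr\'asfai-Erd\H os-S\'os Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k\ge 5$ be odd and let $M$ be a simple rank-$r$ binary matroid
whose odd circuits all have length at least $k$. Geelen showed that $M$
has critical number $1$ when its density $|M|/2^r$ exceeds $k2^{1-k}$.
We prove that $M$ has critical number at most $2$ when its density
exceeds $Kk^24^{-k}$, where $K$ is an absolute constant; up to the value
of $K$, this is best possible for all $r\ge 2k-3$. For $r<2k-3$ we show
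that no density condition is needed. The natural extension to higher
critical numbers is false.
\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem.
\begin{theorem}\label{main}
There is a constant $K$ with the following property.
Let $k\ge 5$ be odd and let $M$ be a simple rank-$r$ binary matroid of
odd girth at least $k$. If
$$|M|>K\,\frac{k^2}{4^k}\,2^r,$$
then $M$ has critical number at most $2$.
\end{theorem}
The proof is in Section~\ref{proofs}. In Section~\ref{examples} we give,
for every $r\ge 2k-3$, an example with critical number $3$ and
$8(2k^2-5k+4)4^{-k}2^r$ elements. So the bound is tight up to the
value of $K$.

The {\em odd girth} of $M$ is the length of a shortest odd circuit
(infinite if there is none), and its {\em density} is $|M|/2^r$.
Regarding $E(M)$ as a subset of $\F^r$, the {\em critical number} of $M$
is the least codimension of a subspace disjoint from $E(M)$. Thus
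critical number $1$ means that $M$ is affine. Our starting point is a
theorem of Geelen~[\ref{geelen}], which is tight for all $r\ge k-1$.
\begin{theorem}[Geelen]\label{geelenthm}
Let $k\ge 5$ be odd. Every simple binary matroid with odd girth at least
$k$ and density greater than $k2^{1-k}$ is affine.
\end{theorem}

Theorem~\ref{main} says how far below this threshold one must go before
the critical number can rise again: up to a constant factor, the second
threshold is the square of the first.

For $k=5$ the second threshold is known to be $\frac14$. The upper bound
comes from the structure theory of large caps, due to Davydov and
Tombak~[\ref{dt}] (see also Bruen and Wehlau~[\ref{bw}]), and Geelen and
Nelson~[\ref{gn2}] showed that the critical number is unbounded at every
smaller density. For $k\ge 7$, Geelen and Nelson~[\ref{gn1}] bounded the
critical number by a function of the density, but their bound is of
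tower type. Lev~[\ref{lev}] and Even-Zohar~[\ref{ez}] have sharp results
on the related problem of sums of generating sets of $\F^r$. We have
not found in the literature any density of smaller order than $k2^{-k}$
that is shown to force critical number at most $2$.

One ingredient of the proof is an exact result on the rank.
\begin{theorem}\label{rank}
Let $k\ge 5$ be odd. The least rank of a simple binary matroid with odd
girth at least $k$ and critical number at least $3$ is $2k-3$.
\end{theorem}

We do not determine the best constant in Theorem~\ref{main}. Our $K$ is
very large, so that theorem goes beyond Theorem~\ref{geelenthm} only for
large $k$. We do not know whether our examples are exactly extremal for
$k\ge 7$; for $k=5$ they are not.

Theorems~\ref{main} and~\ref{geelenthm} suggest that, for each fixed
$c$, a density of order $(k2^{-k})^c$ should force critical number at
most $c$. This is false for $c=19$ and for all large $c$.
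Theorem~\ref{random} gives, for large $k$, examples with critical
number greater than $c$ and density $c^{-O(k)}$.

\section{Connections with graphs and sumsets}\label{connections}

Theorem~\ref{geelenthm} is the geometric counterpart of a result of
Andr\'asfai, Erd\H os and S\'os~[\ref{aes}]: an $N$-vertex graph with odd
girth at least $k$ and minimum degree greater than $2N/k$ is bipartite.
There is also a direct link. The Cayley graph on $\F^r$ generated by
$E(M)$ has the same odd girth as $M$, and it is properly coloured by the
cosets of any subspace disjoint from $E(M)$. So Theorems~\ref{main}
and~\ref{rank} have the following consequence.
\begin{theorem}
Let $k\ge 5$ be odd. A Cayley graph on $\F^r$ of odd girth at least $k$
is $4$-colourable if its degree exceeds $Kk^24^{-k}2^r$ or if
$r\le 2k-4$.
\end{theorem}
Four is the next case after two, since Payan~[\ref{payan}] proved that no
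Cayley graph on $\F^r$ has chromatic number $3$.

For a set $A$ of vectors, let $hA$ denote the set of sums of exactly $h$
elements of $A$, with repetition allowed; thus $0A=\{0\}$. Most of our
work goes into the following statement, which does not mention odd
circuits.
\begin{theorem}\label{sumset}
There is a constant $K_0$ such that, for each $n\ge 1$ and each non-empty
$A\subseteq\F^n$, there are an even integer $h\ge 0$ and a subspace
$V\subseteq hA$ with
$$|V|\ge \frac{4^h|A|}{K_0n^2}.$$
\end{theorem}
The factor $n^2$ is needed. Indeed, if $A$ consists of the vectors of
weight at most $2$, that is, the cycle matroid of a complete graph
together with $0$, then every subspace of $hA$ has dimension at most
$2h$.

The factor $4^h$ arises because a subset of a circuit has the same sum as
its complement, so one summand can pay for two dimensions. This
observation underlies the bounds on covering radius obtained from ear
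decompositions; see Frank~[\ref{frank}] and Bai, B\'erczi and
Nalam~[\ref{bbn}]. We contract circuits one after another. If only
$O(n)$ points are lost per dimension, then $|A|=O(n^2)$, as in the usual
inductive proof of Heller's bound~[\ref{heller}] for regular matroids.
Otherwise some vector $v$ is the difference of many pairs in $A$, and a
circuit through these pairs yields the direction $v$ for free. The main
difficulty is to find such a circuit whose contraction loses few points.

\section{The proofs}\label{proofs}

Throughout, $G$ is a finite vector space over $\F$ and $A$ is a
non-empty subset of $G$, possibly containing $0$. Note that
$hA\subseteq(h+2)A$. For a subspace $V$, we write $A/V$ for the image of
$A$ in $G/V$, taken as a set. Angle brackets denote linear span.

A {\em cycle} is a set with sum $0$, and a {\em circuit} is a minimal
non-empty cycle. A {\em cocycle} of $A$ is a set $\{a\in A:\xi(a)=1\}$,
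where $\xi$ is a linear functional. Recall that a set contains no odd
cycle if and only if some linear functional is identically $1$ on it; see
Oxley~[\ref{oxley}, Proposition 9.4.1]. Let $\og(A)$ be the least odd $k$
with $0\in kA$.

An {\em affine circuit} is a minimal non-empty cycle among those of even
size. We call it {\em good} if its size is $2$ modulo $4$, and hence at
least $6$. An even cycle is a disjoint union of affine circuits, so
every cycle of size $2$ modulo $4$ contains a good affine circuit. For an
affine circuit $D$, let $V_D$ be the space of sums of even subsets of
$D$. Each element of $V_D$ is the sum of exactly two even subsets, which
are complementary, so $\dim V_D=|D|-2$.

We treat the subsets of a set as binary vectors. If $|X|$, $|Y|$ and
$|X\sd Y|$ are all divisible by $4$, then $|X\cap Y|$ is even; that is,
$X$ and $Y$ are orthogonal. In particular, if $A$ has no good affine
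circuit, then its even cycles form a self-orthogonal space.

The {\em cost} $c_A(V)$ of a subspace $V$ is the least even $h\ge 0$ with
$V\subseteq hA$, or $\infty$ if there is none. Define
$$g_A(V)=\dim V-2c_A(V),\qquad g(A)=\max_V g_A(V),\qquad
w(A)=\frac{|A|}{2^{g(A)}}.$$
These quantities are unchanged by translating $A$, and $g(A)\ge 0$.
Theorem~\ref{sumset} asserts that $w(A)\le K_0n^2$. For subspaces
$V\subseteq U$ we have
\begin{equation}\label{cost}
c_A(U)\le c_A(V)+c_{A/V}(U/V),
\end{equation}
and hence
\begin{equation}\label{gain}
g(A)\ge g_A(V)+g(B)\quad\text{for each non-empty }B\subseteq A/V.
\end{equation}
Similarly,
\begin{equation}\label{girth}
\og(A)\le c_A(V)+\og(A/V).
\end{equation}

\begin{lemma}\label{half}
\mbox{}
\begin{itemize}
\item[(i)] If $D$ is a good affine circuit of $A$, then $g_A(V_D)\ge 0$.
\item[(ii)] Let $v\in G$ be non-zero and let $Q$ be the set of points of
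$A/\langle v\rangle$ with two preimages in $A$. If $D$ is a good affine
circuit of $A/\langle v\rangle$ with $|D\cap Q|\ge|D\del Q|+4$, then the
preimage $V$ of $V_D$ in $G$ satisfies $g_A(V)\ge 1$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts write $|D|=2h+2$, so $h$ is even and $\dim V_D=2h$. Each
$x\in V_D$ is the sum of an even set $S\subseteq D$ with $|S|\le h+1$,
and hence with $|S|\le h$. This proves (i).

In (ii) we have $|D\del Q|\le h-1$. If $|S|=h$, then $S$ meets $Q$. If
$|S|<h$, we add $h-|S|$ copies of an element of $Q$. Either way $x$ is a
sum of $h$ terms, one of which is in $Q$. The two choices of preimage for
that term show that both preimages of $x$ lie in $hA$. So $c_A(V)\le h$,
while $\dim V=2h+1$.
\end{proof}

Call $A$ {\em blocking} if it meets every subspace of $G$ of codimension
at most $2$; equivalently, $A$ is not the union of two cocycles. If $A$
is blocking, then $\og(A)$ is finite and each quotient $A/V$ is blocking.
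We first prove the lower bound in Theorem~\ref{rank}, in the following
form.

\begin{theorem}\label{blocking}
If $A$ is blocking in $G$, then $\dim G\ge 2\og(A)-3$.
\end{theorem}

\begin{proof}
Take a counterexample with $n=\dim G$ as small as possible, and let
$k=\og(A)$. Thus $n\le 2k-4$, so $k\ge 3$ and $0\notin A$.

\claim{1}{Every even cycle of $A$ has size divisible by $4$.}

Otherwise $A$ has a good affine circuit $D$, say with $\dim V_D=2h$. By
Lemma~\ref{half} and~(\ref{girth}) we have $\og(A/V_D)\ge k-h$.
Minimality gives $n-2h\ge 2(k-h)-3$, a contradiction.

\claim{2}{Every even cycle of $A$ is a cocycle.}

It suffices to consider an affine circuit $D$. By Claim 1 the space of
even cycles is self-orthogonal, and its orthogonal complement consists of
the cocycles and their complements. So, if $D$ is not a cocycle, then
$D=A\cap\ker\xi$ for some functional $\xi$. As $A$ is blocking, no
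functional is identically $1$ on $D$. Hence $D$ contains an odd cycle,
whose complement in $D$ is another. Then $n\ge|D|-2\ge 2k-2$, a
contradiction.

\claim{3}{We have $n\ge 1$, and there is a set $X\subseteq A$ of size
$2n+1$ whose even cycles form a space of dimension $n$.}

Each independent set lies in a cocycle, so $A$ is not the union of two
independent sets. Edmonds' covering theorem~[\ref{edmonds}] states that a
matroid is the union of two independent sets if $|X|\le 2r(X)$ for all
subsets $X$. So there is a minimal $X\subseteq A$ with $|X|>2r(X)$.
Writing $m=r(X)$, we have $m\ge1$ and $|X|=2m+1$.

The even cycles of $X$ form a space of dimension at least $m$. By
Claim~2 it lies in the cocycle space of $X$, which has dimension $m$, so
the two spaces coincide. By Claim 1, the union of two cocycles of $X$
then has even size, and so is not $X$. Thus $X$ is blocking in its span.
Since $\og(X)\ge k$, minimality gives $m=n$.

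\claim{4}{$n=2k-4$.}

By Claim 3, $A$ has an affine circuit $D$. By Claim 1, $|D|=2h+2$ with
$h$ odd, so $c_A(V_D)\le h+1$. By Claim 2, $D=A\del H$ for some
hyperplane $H$, and then $V_D\subseteq H$.

The set $(A\del D)/V_D$ is blocking in $H/V_D$. Otherwise some linear map
$H\to\F^2$ vanishes on $V_D$ and nowhere on $A\del D$. Extending it to
$G$ by giving one element of $D$ a non-zero value, we would get a map
that vanishes nowhere on $A$. Now~(\ref{girth}) and minimality give
$n-1-2h\ge 2(k-h-1)-3$, which proves the claim.

\medskip

As $k$ is odd, $n\equiv 2\pmod 4$. We finish with the standard Gauss sum
for doubly even codes. Let $\mathcal C$ be the space of even cycles of
the set $X$ from Claim~3. Then $\mathcal C^\perp$ consists of the members
of $\mathcal C$ and their complements. For $Y\subseteq X$ and
$Z\in\mathcal C$ we have $i^{|Y\sd Z|}=i^{|Y|}(-1)^{|Y\cap Z|}$, where
$i=\sqrt{-1}$. So $i^{|Y|}$ sums to zero over each coset of $\mathcal C$
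outside $\mathcal C^\perp$, and
$$(1+i)^{2n+1}=\sum_{Y\subseteq X}i^{|Y|}=2^n(1+i^{2n+1}).$$
But the left side is $-2^n(1+i)$ and the right side is $2^n(1+i)$.
\end{proof}

We turn to Theorem~\ref{sumset}. The next lemma is a version of
Bogolyubov's argument, proved by the usual density increment; see Tao and
Vu~[\ref{tv}].

\begin{lemma}\label{bog}
If $|A|\ge 2^{-d}|G|$, then $G$ has a subspace $U$ of codimension at most
$12d$ with $c_A(U)\le d/4+4$.
\end{lemma}

\begin{proof}
As long as the density increases by a factor of at least $17/16$ on some
affine hyperplane, restrict to that hyperplane and translate it to the
origin. Since $(17/16)^{12}>2$, there are at most $12d$ steps. We end with
a subspace $U$ in which a translate of $A$ has density $\beta\ge 2^{-d}$.
The non-trivial Fourier coefficients of its indicator function on $U$
have absolute value at most $\beta/16$, and their squares sum to
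$\beta-\beta^2$. So, for $h\ge2$, the normalized $h$-fold convolution of
that function is everywhere at least
$$\beta^h-(\beta/16)^{h-2}(\beta-\beta^2).$$
This is positive when $h\ge d/4+2$, and we take the least such even $h$.
\end{proof}

\begin{lemma}\label{reduce}
If $|A|\ge 2^{-d}|G|$, then there is a subspace $W$ such that
\begin{itemize}
\item[(i)] $w(A/W)\ge 2^{-8}w(A)$,
\item[(ii)] $A/W$ contains no coset of a subspace of dimension $97$, and
\item[(iii)] $\dim(G/W)\le 24d+192$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $W$ to maximize $\dim W-48c_A(W)$, and let $h=c_A(W)$. Let
$2^{-s}|W|$ be the size of the largest intersection of $A$ with a coset of
$W$. Applying Lemma~\ref{bog} to a translate of that intersection gives
$$\dim W-48h\ge(\dim W-12s)-48(s/4+4),$$
so $s\ge 2h-8$. Therefore $|A|\le 2^{g_A(W)+8}|A/W|$, and (i) follows
from~(\ref{gain}).

By~(\ref{cost}) and the choice of $W$, each subspace $U$ of $G/W$
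satisfies $\dim U\le 48c_{A/W}(U)$. If $A/W$ contains a coset of $U$, then
$c_{A/W}(U)\le 2$, which gives (ii). Applying Lemma~\ref{bog} to $A/W$
gives $\dim(G/W)-12d\le 48(d/4+4)$, which is (iii).
\end{proof}

To keep track of the points lost in a quotient, let
$$A(x)=A\cap(A+x)\qquad\text{and}\qquad\rho(A)=\max_{x\ne 0}|A(x)|,$$
with $\rho(A)=0$ if $G=\{0\}$. Suppose that $q\ne 0$, that
$B=A/\langle q\rangle$, and that $\bar x$ is the image of some
$x\notin\langle q\rangle$. Then
\begin{equation}\label{one}
|B|=|A|-\tfrac12|A(q)|\qquad\text{and}\qquad
|B(\bar x)|\le|A(x)|+|A(x+q)|.
\end{equation}
By induction on $\dim U$, it follows that
\begin{equation}\label{many}
|A/U|\ge|A|-|U|\rho(A)\qquad\text{and}\qquad\rho(A/U)\le|U|\rho(A).
\end{equation}

\begin{lemma}\label{neutral}
If $|A|>2\dim G+2$, then there is a non-zero subspace $V$ with
$g_A(V)\ge 0$ such that $|A|-|A/V|$ and $\rho(A/V)$ are both at most
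$34\rho(A)\dim V$.
\end{lemma}

\begin{proof}
The even cycles of $A$ form a space of dimension at least
$|A|-\dim G-1>|A|/2$, which cannot be self-orthogonal. So $A$ has a good
affine circuit. Let $D$ be a smallest one, let $\ell=|D|$, and let
$V=V_D$. By Lemma~\ref{half}, $g_A(V)\ge 0$.

Consider any family of disjoint pairs in $A\del D$ whose sums lie in a
single coset of $V$. We show that there are at most $32\dim V$ distinct
sums. If $\ell\le 10$, this holds because $|V|\le 32\dim V$, so assume
that $\ell\ge 14$. If $x$ and $x'$ are distinct sums, then $x+x'$ is the
sum of a non-empty set $S\subseteq D$ of size divisible by $4$. The two
pairs together with $D\del S$ form a cycle of size $\ell-|S|+4$, which is
$2$ modulo $4$. By the choice of $D$, $|S|=4$.

Now fix one sum $x_0$ and, for each other sum $x$, let $S_x$ be the
$4$-subset of $D$ with sum $x+x_0$. For distinct $x$ and $x'$, the set
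$S_x\sd S_{x'}$ has sum $x+x'$, so its size is $4$ or $\ell-4$. As
$\ell-4>8$, we get $|S_x\cap S_{x'}|=2$. Thus the incidence vectors of the
sets $S_x$ have a positive definite Gram matrix over the reals, and there
are at most $\ell$ of them. So there are at most $\ell+1\le 32\dim V$
sums.

Each sum belongs to at most $\rho(A)/2$ pairs, and $\rho(A)\ge2$. Allowing
for pairs that meet $D$, any family of disjoint pairs in $A$ with sums in
a single coset of $V$ therefore has size at most
$$\ell+16\rho(A)\dim V\le 17\rho(A)\dim V.$$
There is such a family of size $\rho(A/V)/2$. By pairing elements within
each coset of $V$, there is also one of size at least $(|A|-|A/V|)/2$. The
lemma follows.
\end{proof}

The next lemma supplies the circuit for Lemma~\ref{half}(ii).

\begin{lemma}\label{key}
Let $0<\epsilon\le 1$ and $L=2^{50}\epsilon^{-2}$, and let
$n\ge\max(1,\dim G)$. Suppose that $|A|\ge Ln^2$, that
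$\rho(A)\le\epsilon|A|$, and that $Q\subseteq A$ has $|Q|\ge Ln$. Then
there are a good affine circuit $D$ of $A$ with
$|D\cap Q|\ge|D\del Q|+4$ and a set $B\subseteq A/V_D$ such that
$$|B|\ge(1-2^{30}\epsilon)|A|\qquad\text{and}\qquad
\rho(B)\le 2^{30}\epsilon|A|.$$
\end{lemma}

\begin{proof}
By translating, we may assume that $0\in Q$. Let $R=\epsilon|A|$. Among
the subspaces spanned by subsets of $Q$, let $V$ be maximal subject to
\begin{equation}\label{choice}
|A/V|\ge|A|-\frac{R\dim V}{n}\qquad\text{and}\qquad
\rho(A/V)\le R+\frac{R\dim V}{n};
\end{equation}
the zero subspace satisfies both conditions. Let $\bar A=A/V$ and
$\bar Q=Q/V$. Let $F\subseteq Q$ consist of $0$ and a basis of $V$. Then
$|F|\le n+1$, and each element of $V$ is the sum of exactly one even
subset and exactly one odd subset of $F$.

Call a good affine circuit $D$ of $A$ {\em suitable} if
$|D\cap Q|\ge|D\del Q|+4$ and $|D\del F|\le 26$. Suppose that $D$ is
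suitable, and let $U=\langle F\cup D\rangle$. Then $V_D\subseteq U$ and
$|U/V|\le2^{26}$. By~(\ref{many}) and~(\ref{choice}), both $|A|-|A/U|$
and $\rho(A/U)$ are at most $2^{30}R$. Let $B\subseteq A/V_D$ consist of
one preimage of each point of $A/U$. Then $|B|=|A/U|$ and
$\rho(B)\le\rho(A/U)$, as required. So we assume, for a contradiction,
that there is no suitable affine circuit.

\claim{1}{There is a set $Q'\subseteq\bar Q$ with $|Q'|\ge Ln/4$ in which
any $13$ elements are linearly independent.}

Consider the even cycles of $Q$ with at most $13$ elements outside $F$.
Each of these, and the symmetric difference of any two, has size
divisible by $4$, since otherwise it would contain a suitable affine
circuit. So they span a self-orthogonal space $\mathcal C$, and
$\dim\mathcal C\le|Q|/2$. No non-empty member of $\mathcal C$ is
contained in $F$. Hence, by Gaussian elimination, there is a set
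$I\subseteq Q\del F$ of size $\dim\mathcal C$ that meets every non-empty
member of $\mathcal C$.

No non-empty set of at most $13$ elements of $Q\del(F\cup I)$ has its sum
in $V$, since adding a subset of $F$ would give a member of $\mathcal C$
that avoids $I$. So we may take $Q'$ to be the image of
$Q\del(F\cup I)$, which has at least $Ln/2-(n+1)\ge Ln/4$ elements. This
proves the claim.

\medskip

For each non-zero point of $\bar A$, fix a preimage in $A$, chosen in $Q$
whenever possible. For a cycle $P\subseteq\bar A\del\{0\}$, let
$\widehat P$ be the unique even cycle of $A$ that consists of the chosen
preimages of $P$ and a subset of $F$. The map $P\mapsto\widehat P$
respects symmetric differences and takes circuits to affine circuits. As
no affine circuit is suitable, we have the following.
\begin{itemize}
\item[$(*)$] If $P$ is a circuit of $\bar A$ with $|P|\le 19$ and
$|P\cap\bar Q|\ge 12$, then $|\widehat P|$ is divisible by $4$.
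\end{itemize}

For non-zero $x\in G/V$, let $E_x$ be the set of those $y\in\bar A(x)$
that lie in some circuit $C_y$ of $\bar A$ with
$$|C_y|\le 17,\qquad |C_y\cap\bar Q|\ge 13,\qquad
x\notin\langle C_y\rangle.$$

\claim{2}{$|E_x|\le 2^{21}n$ for each non-zero $x\in G/V$.}

Suppose not, and fix $C_y$ for each $y\in E_x$. Each space
$\langle C_y,x\rangle$ has at most $2^{17}$ elements. By averaging, some
$z\in E_x$ lies in $\langle C_y,x\rangle$ for at most $2^{17}$ elements
$y\in E_x$. Let $Y$ be the set of the remaining elements of $E_x$; thus
$|Y|>2^{20}n$. For $y\in Y$, let
$$T_y=\{y,\,y+x,\,z,\,z+x\}\qquad\text{and}\qquad P_y=C_y\sd T_y.$$
Since $x$ and $z$ are independent modulo $\langle C_y\rangle$, both $T_y$
and $P_y$ are circuits of $\bar A$, and $(*)$ applies to $P_y$.

Let $u\in Y$. If $u=y$, then $P_y\sd T_u=C_y$ and $|P_y\cap T_u|=3$. If
$u\notin\langle C_y,x,z\rangle$, then $P_y\sd T_u$ is the circuit
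$(C_y\del\{y\})\cup\{y+x,u,u+x\}$ and $|P_y\cap T_u|=2$. In both cases
$(*)$ applies to $P_y\sd T_u$ as well as to $P_y$, and therefore
$$\tfrac12|\widehat T_u|\equiv|\widehat P_y\cap\widehat T_u|
=|P_y\cap T_u|+|\widehat P_y\cap\widehat T_u\cap F|\pmod 2.$$
Consider the $Y\times Y$ matrix over $\F$ whose $(y,u)$ entry is
$$\tfrac12|\widehat T_u|+|\widehat P_y\cap\widehat T_u\cap F|.$$
By its form, it has rank at most $1+|F|\le 3n$. We have shown that its
diagonal entries are $1$ and that row $y$ is supported in
$\langle C_y,x,z\rangle$, a set of size at most $2^{18}$. The supports of
the rows in a row basis must cover all the columns. So
$|Y|\le 3n\cdot 2^{18}$, a contradiction.

\claim{3}{For each $q\in Q'$ there are $t\in\{1,2\}$ and independent
vectors $x_1,\dots,x_t\in G/V$ with sum $q$ such that
$|\bar A(x_1)|\ge R/n$ and, if $t=2$, also $|\bar A(x_2)|\ge R/2$.}

By the maximality of $V$, one of the conditions in~(\ref{choice}) fails
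when a preimage of $q$ is added to $V$. If the first fails,
then~(\ref{one}) gives $|\bar A(q)|>2R/n$, and we take $t=1$. If the second
fails, then~(\ref{one}) gives some $x\notin\langle q\rangle$ with
$$|\bar A(x)|+|\bar A(x+q)|>R+\frac{R\dim V}{n}+\frac Rn.$$
By~(\ref{choice}) both terms on the left exceed $R/n$, and the larger
exceeds $R/2$. This proves the claim.

\medskip

Fix a value of $t$ that occurs for at least $Ln/8$ elements $q\in Q'$.
Call these elements {\em colours}, and fix vectors $x_1,\dots,x_t$ for each
colour. We define a bipartite graph whose left and right sides are copies
of $\bar A^{\,t}$. For each colour $q$, join $(y_1,\dots,y_t)$ on the left
to $(y_1+x_1,\dots,y_t+x_t)$ on the right by an edge of colour $q$
whenever
\begin{itemize}
\item $y_j\in\bar A(x_j)\del E_{x_j}$ for each $j$, and
\item $x_1,\dots,x_t,y_1,\dots,y_t$ are linearly independent.
\end{itemize}
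The colour of an edge is the sum of all the coordinates of its two ends.
So the graph is simple, and edges at a common vertex have distinct
colours.

If $y_1,\dots,y_t$ are chosen in turn, then by Claim 2 at most
$2^{21}n+8$ elements of $\bar A(x_j)$ are forbidden for $y_j$. This is
less than half of $\bar A(x_j)$, since $R\ge 2^{50}n^2$. Hence each colour
has at least $\epsilon^2|A|^t/(8n)$ edges, and there are at least
$2^{44}|A|^t$ edges in all.

Fix vectors $e_1,e_1',\dots,e_t,e_t'\in\F^{2t-1}$ whose only linear
dependency is that they sum to zero. Given a linear map
$\pi:G/V\to\F^{2t-1}$, keep only the edges with $\pi(y_j)=e_j$ and
$\pi(y_j+x_j)=e_j'$ for all $j$. If $\pi$ is uniformly random, each edge is
kept with probability $2^{-2t(2t-1)}\ge 2^{-12}$. So, for some $\pi$, at
least $2^{32}|A|^t$ edges are kept. As there are at most $2|A|^t$ vertices,
the kept edges contain a non-empty subgraph $\Gamma$ of minimum degree
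greater than $2^{16}$.

In $\Gamma$, choose greedily a walk with $13$ edges of distinct colours
$q_1,\dots,q_{13}$, from a left vertex $(y_1,\dots,y_t)$ to a right vertex
$(y_1',\dots,y_t')$. The list
$$y_1,\,y_1',\,\dots,\,y_t,\,y_t',\,q_1,\,\dots,\,q_{13}$$
has sum zero. The map $\pi$ sends $y_j$ to $e_j$, sends $y_j'$ to $e_j'$,
and sends the colours in the list to $0$. So a sublist with sum zero
contains all or none of the first $2t$ terms. By Claim~1, such a sublist
is then empty or the whole list. Hence the list forms a circuit $C$ of
$\bar A$, with $|C|\le 17$ and $|C\cap\bar Q|\ge 13$.

Finally, consider any edge of $\Gamma$ at the left vertex
$(y_1,\dots,y_t)$, with colour $q=x_1+\dots+x_t$. For each $j$ we have
$y_j\in C$ and $y_j\in\bar A(x_j)\del E_{x_j}$, so
$x_j\in\langle C\rangle$. Thus $q\in\langle C\rangle$. But there are more
than $2^{16}$ such colours, while $|\langle C\rangle|\le 2^{16}$. This
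contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{step}
Let $0<\epsilon\le 2^{-35}$ and $n\ge\max(1,\dim G)$. If
$|A|\ge 2^{57}\epsilon^{-3}n^2$ and $\rho(A)\le\epsilon|A|$, then some
quotient of $G$ contains a set $B$ with
$$g(B)\le g(A)-1,\qquad|B|\ge\tfrac34|A|,\qquad
\rho(B)\le 2^{33}\epsilon|B|.$$
In particular, $w(B)\ge\frac32w(A)$.
\end{lemma}

\begin{proof}
Let $L=2^{50}\epsilon^{-2}$, so that $68Ln^2\le\epsilon|A|$. Starting from
$A$, pass to the quotient given by Lemma~\ref{neutral} for as long as the
current set has $\rho<2Ln$. The dimensions of the subspaces used sum to at
most $n$, so at most $68Ln^2$ points are lost in total, and the lemma
remains applicable. Each step lowers the dimension and produces a set
with $\rho\le68Ln^2$. So the process stops at a set $A_1$ with
$$g(A_1)\le g(A),\qquad|A_1|\ge(1-\epsilon)|A|,\qquad
2Ln\le\rho(A_1)\le\epsilon|A|.$$

Choose $v\ne0$ with $|A_1(v)|\ge 2Ln$. Let $A_2=A_1/\langle v\rangle$ and
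$Q=A_1(v)/\langle v\rangle$, so $|Q|\ge Ln$. By~(\ref{one}), we have
$|A_2|\ge(1-2\epsilon)|A|$ and
$\rho(A_2)\le 2\epsilon|A|\le 4\epsilon|A_2|$. Apply Lemma~\ref{key} to
$A_2$ and $Q$, with $4\epsilon$ in place of $\epsilon$, to obtain $D$ and
$B$. Then
$$|B|\ge(1-2\epsilon-2^{32}\epsilon)|A|\ge\tfrac34|A|
\quad\text{and}\quad
\rho(B)\le 2^{32}\epsilon|A|\le 2^{33}\epsilon|B|.$$
By Lemma~\ref{half}(ii) and~(\ref{gain}), $g(B)\le g(A_1)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumset}.]
Let $f(n)$ be the maximum of $w(A)$ over all non-empty subsets of spaces of
dimension at most $n$. Suppose, for a contradiction, that
$f(n)/n^2\to\infty$ along some sequence of values of $n$. For each such
$n$, Lemma~\ref{reduce} gives a set $A_n$, in a space of dimension at most
$n$, that has $w(A_n)\ge 2^{-8}f(n)$ and contains no coset of a subspace
of dimension $97$.

Let $j$ be the largest integer for which there are a constant $\delta>0$
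and an infinite subsequence along which $A_n$ contains at least
$\delta|A_n|$ cosets of some $j$-dimensional subspace $P_n$. Thus
$0\le j\le 96$. Pass to this subsequence, let $H_n$ be a complement of
$P_n$, and let
$$B_n=\{b\in H_n:b+P_n\subseteq A_n\}.$$
Then $B_n\subseteq A_n$ and $|B_n|\ge\delta|A_n|$, so
$$|B_n|\ge w(B_n)\ge 2^{-8}\delta f(n).$$
In particular, $|B_n|/n^2\to\infty$. For $x\ne0$, the set $B_n(x)$ is empty
unless $x\in H_n$, in which case $A_n$ contains $|B_n(x)|/2$ cosets of
$P_n+\langle x\rangle$. By the maximality of $j$, it follows that
$\rho(B_n)/|B_n|\to 0$.

Fix $J$ with $(3/2)^J2^{-8}\delta>1$, and let $\epsilon=2^{-33J-2}$. When
$n$ is large we can apply Lemma~\ref{step} $J$ times in succession,
starting from $B_n$, with parameters
$\epsilon,2^{33}\epsilon,\dots,2^{33(J-1)}\epsilon$. This gives a set $B$,
in a space of dimension at most $n$, with
$w(B)\ge(3/2)^Jw(B_n)>f(n)$, contrary to the definition of $f$.
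\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Let $A\subseteq\F^r$ represent $M$, and suppose that $M$ has critical number
at least $3$; thus $A$ is blocking. We must show that
$|A|=O(k^24^{-k}2^r)$, so we may assume that $|A|\ge 2^{-2k}2^r$. By
Lemma~\ref{reduce} with $d=2k$, and Theorem~\ref{sumset},
$$w(A)\le 2^8K_0(48k+192)^2.$$
Choose $V$ with $g_A(V)=g(A)$. By Theorem~\ref{blocking}
and~(\ref{girth}),
$$r-\dim V\ge 2\og(A/V)-3\ge 2k-2c_A(V)-3.$$
That is, $g(A)\le r-2k+3$. Therefore
$$|M|=w(A)\,2^{g(A)}\le 2^{11}K_0(48k+192)^2\,4^{-k}\,2^r,$$
and the theorem holds with $K=2^{25}K_0$.
\end{proof}

\section{Extremal examples}\label{examples}

Our first examples are Hamming balls centred on the all-ones vector. Such
sets are familiar from Ruzsa's niveau sets~[\ref{ruzsa}], and Geelen and
Nelson~[\ref{gn2}] used them to construct triangle-free matroids of large
critical number. They show that Theorem~\ref{main} is tight up to the
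constant, and they complete the proof of Theorem~\ref{rank}.

\begin{theorem}\label{tight}
Let $k\ge 5$ be odd and let $r\ge 2k-3$. There is a simple rank-$r$ binary
matroid with odd girth at least $k$, critical number $3$, and
$(2k^2-5k+4)2^{r-2k+3}$ elements.
\end{theorem}

\begin{proof}
Let $n=2k-3$, let $S$ be the set of vectors in $\F^n$ with at most two
zero coordinates, and let $A=S\times\F^{r-n}$. Then $A$ spans $\F^r$, and
$|S|=1+n+\binom n2=2k^2-5k+4$. If $j\le k-2$ is odd, then a sum of $j$
elements of $S$ has at most $2j<n$ zero coordinates. So $\og(A)\ge k$.

Let $\phi:\F^n\to\F^2$ be linear. Its image is spanned by the images of at
most two standard basis vectors. So we can change at most two coordinates
of the all-ones vector to obtain an element of $\ker\phi$. Thus $S$, and
hence $A$, is blocking. Finally, no element of $A$ vanishes in all of the
first three coordinates, so the critical number is exactly $3$.
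\end{proof}

Balls of radius $c$ in dimension $(k-2)c+1$ similarly have critical number
$c+1$, and for fixed $c$ their density is of order $(k2^{-k})^c$. When $c$
is large, a random construction does much better.

\begin{theorem}\label{random}
Let $c\ge 3$ and $\lambda\ge 1$ be integers with
$2^\lambda>e(c+1)\lambda$, and let $k>2^c$ be odd. There is a simple binary
matroid of rank $2\lambda k$ with odd girth at least $k$ and critical
number greater than $c$.
\end{theorem}

\begin{proof}
Let $n=2\lambda k$ and $N=(c+1)n$. Choose $N$ vectors of $\F^n$
independently and uniformly at random, and let $B$ be the set of these
vectors. For a linear surjection $\phi:\F^n\to\F^c$ and a set
$Y\subseteq\F^c$ of size $2^{c-1}$, the probability that
$\phi(B)\subseteq Y$ is $2^{-N}$. There are at most $2^{cn+2^c}<2^N$ pairs
$(\phi,Y)$. So we can choose $B$ such that $|\phi(B)|>2^{c-1}$, and hence
$\phi(B+B)=\F^c$, for every such $\phi$.

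The number of sums of at most $2k$ elements of $B$ is at most
$$\left(\frac{eN}{2k}\right)^{2k}=\bigl(e(c+1)\lambda\bigr)^{2k}<2^n.$$
Let $z$ be a vector that is not such a sum, and let $A=z+B+B$. By the choice
of $z$, we have $\og(A)\ge k$. Moreover $A$ meets every coset of every
subspace of codimension $c$. So $A$ spans $\F^n$ and has critical number
greater than $c$.
\end{proof}

These matroids have density at least $2^{-2\lambda k}$, and products with
$\F^{r-n}$ give the same density in every higher rank $r$. We may take
$\lambda=O(\log c)$ in general, and $\lambda=9$ when $c=19$. In the latter
case the density is at least $2^{-18k}$, which is exponentially larger than
$(k2^{-k})^{19}$.

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{aes}
B. Andr\'asfai, P. Erd\H os, V.T. S\'os,
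On the connection between chromatic number, maximal clique and minimal
degree of a graph, Discrete Math. 8 (1974) 205-218.

\item\label{bbn}
Y. Bai, K. B\'erczi, C. Nalam,
Joins and ear decompositions beyond graphic matroids, arXiv:2608.01059.

\item\label{bw}
A.A. Bruen, D.L. Wehlau,
Long binary linear codes and large caps in projective space,
Des. Codes Cryptogr. 17 (1999) 37-60.

\item\label{dt}
A.A. Davydov, L.M. Tombak,
Quasiperfect linear binary codes with distance 4 and complete caps in
projective geometry, Problems Inform. Transmission 25 (1989) 265-275.

\item\label{edmonds}
J. Edmonds,
Minimum partition of a matroid into independent subsets,
J. Res. Nat. Bur. Standards 69B (1965) 67-72.

\item\label{ez}
C. Even-Zohar,
On sums of generating sets in $\mathbb{Z}_2^n$, arXiv:1108.4902.

\item\label{frank}
A. Frank,
Conservative weightings and ear-decompositions of graphs,
Combinatorica 13 (1993) 65-81.

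\item\label{geelen}
J. Geelen,
A geometric version of the Andr\'asfai-Erd\H os-S\'os Theorem,
arXiv:1401.5769.

\item\label{gn1}
J. Geelen, P. Nelson,
Odd circuits in dense binary matroids, arXiv:1403.1617.

\item\label{gn2}
J. Geelen, P. Nelson,
The critical number of dense triangle-free binary matroids,
arXiv:1406.2588.

\item\label{heller}
I. Heller,
On linear systems with integral valued solutions,
Pacific J. Math. 7 (1957) 1351-1364.

\item\label{lev}
V.F. Lev,
Generating binary spaces, J. Combin. Theory Ser. A 102 (2003) 94-109.

\item\label{oxley}
J.G. Oxley,
{\em Matroid Theory}, second edition, Oxford University Press, 2011.

\item\label{payan}
C. Payan,
On the chromatic number of cube-like graphs,
Discrete Math. 103 (1992) 271-277.

\item\label{ruzsa}
I.Z. Ruzsa,
Arithmetic progressions in sumsets, Acta Arith. 60 (1991) 191-202.

\item\label{tv}
T. Tao, V.H. Vu,
{\em Additive Combinatorics}, Cambridge University Press, 2006.

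\end{list}

\end{document}
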